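\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Extendability via double covers and linear syzygies]{Extendability of Calabi--Yau threefolds via double covers and linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bangere and Mukherjee on the extendability of Calabi--Yau threefolds that deform to double covers of Fano threefolds of Picard rank one, and of their canonical surface sections. In place of ribbons we use the smooth double cover, whose cone has a split normal bundle. In place of the Borel--Weil--Bott computations we use one dimension count, based on linear syzygies. The method gives exact values of the Zak--L'vovsky invariant, and shows that two entries in the original tables must be corrected.
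\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def}
Let $X\subsetneq\PP^N$ be an irreducible nondegenerate complex variety. A \emph{$k$-extension} of $X$ is a variety $W\subset\PP^{N+k}$ of dimension $\dim X+k$ that is not a cone, meets $\PP^N$ in the scheme $X$, and is smooth along $X$. If one exists, $X$ is \emph{$k$-extendable}; if a smooth one exists, $X$ is \emph{smoothly $k$-extendable}. \emph{Extendable} means $1$-extendable.
\end{definition}

For K3 surfaces and canonical curves, extendability was studied through Gaussian maps in \cite{CLM93,CLM98,CDS}; see \cite{Lo} for a survey. Bangere and Mukherjee \cite{BM} obtained analogous results for Calabi--Yau threefolds by degenerating them to ribbons on Fano threefolds. This article gives a shorter proof of their main theorem.

Throughout, $Y$ is a smooth Fano threefold with $\operatorname{Pic}Y=\mathbb ZH$ and $-K_Y=iH$, $i>0$. There are $17$ deformation types \cite[\S12.2]{IP}, numbered 1.1--1.17 as in \cite{BM}. Types 1.6--1.10 have $i=1$ and genus $g=7,8,9,10,12$, and type 1.15 is the quintic del Pezzo threefold $V_5\subset\PP^6$. In type 1.2 we take $Y$ to be a quartic. Let $j$ be the least integer $\ge i$ with $jH$ very ample; thus $j=3$ for types 1.1 and 1.11, and $j=i$ otherwise. Let $\pi:X\to Y$ be a double cover branched along a smooth member of $|-2K_Y|$, and put $A=\pi^*H$. We study the general deformation $X_t$ of $X$, embedded by $|lA_t|$.

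\subsection{Extendability of the general deformation}
Let $l=j=i$, and let $W$ be a smooth extension of the anticanonical model of $Y$. We show that $X_t$ is cut out on a deformation of $W$ by a linear space and a quadric $Q$. The double cover $z^2=Q$ is then a smooth extension of $X_t$.

\subsection{Non-extendability of the general deformation}
For a smooth $Z\subset\PP^N$ with normal bundle $N_Z$, put $\alpha(Z)=h^0(N_Z(-1))-N-1$. As in \cite{BM}, we use the following criterion.

\begin{theorem}[Zak \cite{Za}, L'vovsky \cite{Lv}; see {\cite[Theorem 1.3]{Lo}}]\label{ZL}
Let $Z\subsetneq\PP^N$ be smooth, irreducible, nondegenerate and not a quadric. If $\alpha(Z)\le0$, then $Z$ is not extendable. If $H^0(N_Z(-2))=0$ and $\alpha(Z)<k$, then $Z$ is not $k$-extendable.
\end{theorem}

The cohomology is computed in two steps.
\begin{enumerate}
\item The cone over $X$ is obtained from the cone over $Y$ by adding one variable and one equation, so its normal bundle splits. This settles the ten types that are weighted complete intersections. It reduces the other seven to a vanishing statement on $V_5$ and in genus $g\ge7$.
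\item On these threefolds, linear syzygies force \emph{every} nonzero linear form to act injectively from $H^1(N_Y(-3))$ to $H^1(N_Y(-2))$. So either the first space is zero or the second has dimension at least $h^0(H)$. Hodge theory and a crude bound from an elliptic K3 surface rule out the second possibility.
\end{enumerate}

We first describe the Hilbert components involved, and then state the main result.

\begin{proposition}\label{comp}
Let $l\ge j$, with $l\ge4$ for type 1.11. Then $|lA|$ embeds $X$ in $\PP^{N_l}$, where $N_l+1=h^0(lH)+h^0((l-i)H)$, and $X$ is a smooth point of the Hilbert scheme. The component $\cH_l^Y$ containing it depends only on $l$ and the type of $Y$. Its general member $X_t$ is a deformation of $X$ embedded by $|lA_t|$, where $A_t$ is the deformation of $A$.
\end{proposition}

\begin{theorem}[cf.\ {\cite[Theorems 1.6, 4.1, 4.3]{BM}}]\label{main}
Let $X_t$ be a general member of $\cH_l^Y$, and let $l_Y$ be as in Table~\ref{t2}.
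\begin{enumerate}
\item
\begin{enumerate}
\item Let $l=j$, with $Y$ not of type 1.1 or 1.11. If the anticanonical model of $Y$ is $k$-extendable, or smoothly $k$-extendable, then so is $X_t$. In particular, $X_t$ is smoothly $k$-extendable for the $k$ in Table~\ref{t1}.
\item For $l>j$, the invariant $\alpha(X_t)$ is given by Table~\ref{t2}, and $X_t$ is not $(\alpha(X_t)+1)$-extendable unless $Y$ has type 1.2 and $l=2$. For $l\ge l_Y$ we have $\alpha(X_t)=0$, so $X_t$ is not extendable, and the cone over $X_t$ is not smoothable in $\PP^{N_l+1}$. Moreover $H^1(N_{X_t}(-mA_t))=0$ for all $m\ge l_Y$.
\end{enumerate}
\item For $l\ge l_Y$, a general hyperplane section $S_t$ of $X_t$ is a canonical surface with $\alpha(S_t)=1$ that is extendable but not $2$-extendable. These surfaces fill out a single component $\cS_l^Y$ of the Hilbert scheme of $\PP^{N_l-1}$, and taking hyperplane sections gives a dominant map $\cH_l^Y\dashrightarrow\cS_l^Y$.
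\item For $l\ge l_Y$, no other Hilbert component of Calabi--Yau threefolds dominates $\cS_l^Y$ in this way. The Calabi--Yau threefolds in $\PP^{N_l}$ with hyperplane section $S_t$ form an irreducible family.
\end{enumerate}
\end{theorem}

The case excluded in (1)(b) is not considered in \cite{BM}. Our tables agree with or improve those of \cite{BM} except in two entries, which are false as printed there. For type 1.15 and $l=3$ one has $\alpha=7$, not $\alpha\le6$. For type 1.16 one has $l_Y=7$, not $6$. Remark~\ref{corr} constructs the extensions that those entries exclude. Part (1)(a) is proved in \cite{BM} for smooth extensions; we also treat singular ones.

Several ingredients are borrowed. The use of Mukai varieties and Nakano vanishing in (1)(a), and the deduction of (2) from vanishing on $X_t$, follow \cite{BM}. Lemma~\ref{atiyah} is standard in the deformation theory of cones \cite{Sch}. The $H^0$ statement of Lemma~\ref{syz}, and the uniqueness argument in Lemma~\ref{unique}, are known; see \cite{Wa,CDS}. The count in Lemma~\ref{syz} is an $H^1$ analogue of the familiar fact that $\alpha(Z)<N$ forces $H^0(N_Z(-2))=0$. Twisted $1$-forms on elliptic K3 surfaces were studied by Beauville \cite[\S5]{Be} and Totaro \cite[\S6]{To}. The exact value of $\alpha$ for a general K3 surface is known (see \cite{CLM98}, and \cite{M26} for a recent proof by ribbons), but we do not need it.

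\section{General results on extendability of projective varieties}

Let $Z$ be a smooth projective variety of dimension at least $3$, and let $A$ be an ample line bundle with
\begin{equation}\label{acm}
H^q(Z,mA)=0\qquad(0<q<\dim Z,\ m\in\mathbb Z).
\end{equation}
Let $0\to\OO_Z\to\cE_Z\to T_Z\to0$ be the Atiyah extension, of class $c_1(A)$. Replacing $A$ by a positive multiple does not change the bundle $\cE_Z$. The spaces $H^1(\cE_Z)$ and $H^2(\cE_Z)$ are the tangent space and an obstruction space for deformations of $(Z,A)$.

Choose generators, of degrees $a_\nu$, of the ring $R(Z,A)=\bigoplus_mH^0(mA)$. They embed the punctured cone, which is the $\CC^*$-bundle associated with $A$, in affine space. The normal sequence of this embedding descends to a sequence of vector bundles on $Z$:
\begin{equation}\label{wt}
0\to\cE_Z\to\textstyle\bigoplus_\nu\OO_Z(a_\nu A)\to\cN_Z\to0.
\end{equation}
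If $|lA|$ embeds $Z$ in $\PP^N$, the Euler and normal sequences give
\begin{equation}\label{proj}
0\to\cE_Z\to\OO_Z(lA)^{N+1}\to N_Z\to0.
\end{equation}
When $l=1$ and $Z$ is projectively normal, we take $\cN_Z=N_Z$. A twist written $(m)$ always refers to the hyperplane bundle.

\begin{lemma}\label{atiyah}
In this setting:
\begin{enumerate}
\item $H^1(N_Z(mA))\cong H^2(\cE_Z(mA))\cong H^1(\cN_Z(mA))$ for all $m$;
\item if $m>\max a_\nu$, then $H^0(\cE_Z(-mA))=0$ and $H^1(\cE_Z(-mA))\cong H^0(\cN_Z(-mA))$;
\item $\alpha(Z)=h^1(\cE_Z(-lA))-h^0(\cE_Z(-lA))$, and $H^0(N_Z(-2))\cong H^1(\cE_Z(-2lA))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twist \eqref{wt} and \eqref{proj}, take cohomology, and use \eqref{acm}.
\end{proof}

The next lemma replaces the computations on Grassmannians. A variety has \emph{property $N_2$} if it is projectively normal and its ideal is generated by quadrics whose syzygies are generated by linear ones.

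\begin{lemma}\label{syz}
Let $Y\subset\PP^n$ be a smooth nondegenerate threefold of codimension at least $2$ with property $N_2$. Let $m\ge2$. Then $H^0(N_Y(-m))=0$, and multiplication by any nonzero linear form $\ell$ is injective as a map
\[
H^1(N_Y(-m-1))\to H^1(N_Y(-m)).
\]
In particular, if $h^1(N_Y(-2))\le n$, then $H^1(N_Y(-m))=0$ for all $m\ge3$.
\end{lemma}

\begin{proof}
Let $D=Y\cap\{\ell=0\}$, which may be singular. We claim that $H^0(N_Y|_D(-m))=0$ for $m\ge2$. Let $q_1,\dots,q_a$ be a basis of the quadrics containing $Y$; here $a\ge2$. They give an inclusion $N_Y|_D\subset\OO_D(2)^a$. By Kodaira vanishing on $Y$, negative twists of $\OO_D$ have no sections, and $H^0(\OO_D)=\CC$. This proves the claim for $m>2$.

A section for $m=2$ is a vector $\lambda\in\CC^a$ such that $\sum\lambda_\nu r_\nu$ vanishes on $D$ for every syzygy $(r_\nu)$ of the $q_\nu$. For a linear syzygy, this says that $\ell$ divides $\sum\lambda_\nu r_\nu$. By property $N_2$, the same divisibility then holds for every syzygy. The Koszul syzygies show that $\ell$ divides each $\lambda_\mu q_\nu-\lambda_\nu q_\mu$. Since $Y$ lies on no reducible quadric, $\lambda=0$. The claim follows.

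Now use the sequence
\[
0\to N_Y(-m-1)\xrightarrow{\ \ell\ }N_Y(-m)\to N_Y|_D(-m)\to0.
\]
For $m\ge2$, the map $\ell$ is injective on $H^1$ and bijective on $H^0$. As $H^0(N_Y(-m))$ vanishes for large $m$, it vanishes for all $m\ge2$.

Finally, if $0\ne\xi\in H^1(N_Y(-3))$, then $\ell\mapsto\ell\xi$ embeds the $(n+1)$-dimensional space of linear forms in $H^1(N_Y(-2))$. So $h^1(N_Y(-2))\le n$ forces $H^1(N_Y(-3))=0$, and injectivity gives the remaining vanishings.
\end{proof}

The next lemma gives conditions under which the sections of a variety fill out a Hilbert component.

\begin{lemma}\label{sections}
Let $W\subset\PP^n$ be smooth with $H^1(N_W)=0$. Let $E$ be a direct sum of $k$ ample line bundles on $\PP^n$, and let $s$ be a section of $E$ whose zero locus $T$ meets $W$ transversally in $V$. Assume that $H^p(N_W\otimes\wedge^pE^\vee)=0$ for $1\le p\le k$.
\begin{enumerate}
\item The map $W'\mapsto W'\cap T$ to the Hilbert scheme of $T$ is smooth at $W$.
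\item If $H^0(\PP^n,E)\to H^0(V,E)$ is onto, then the map $(W',s')\mapsto W'\cap\{s'=0\}$ to the Hilbert scheme of $\PP^n$ is smooth at $(W,s)$.
\end{enumerate}
In both cases $V$ is a smooth point of the target, so the map dominates the unique component through $V$.
\end{lemma}

\begin{proof}
By the Koszul resolution of $\OO_V$, the restriction $H^0(N_W)\to H^0(N_W|_V)$ is onto. We have $N_{V/T}=N_W|_V$ and $N_{V/\PP^n}=N_W|_V\oplus E|_V$. So each map has a smooth source and a surjective differential.
\end{proof}

The last lemma will give part (3) of the theorem.

\begin{lemma}\label{unique}
Let $S$ be a smooth irreducible nondegenerate subvariety of a hyperplane $\Pi\subset\PP^N$, with $\alpha(S)=1$ and $H^0(N_{S/\Pi}(-2))=0$. Let $G$ be the group of projective transformations of $\PP^N$ fixing $\Pi$ pointwise. Then any two extensions of $S$ in $\PP^N$ differ by an element of $G$.
\end{lemma}

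\begin{proof}
Choose coordinates $(x:u)$ with $\Pi=\{u=0\}$. Consider varieties, cones included, that meet $\Pi$ transversally in $S$. Suppose two of them agree modulo $u^m$, where $m\ge1$. The difference of their local equations, divided by $u^m$, defines a section of $N_{S/\Pi}(-m)$. This section vanishes exactly when they agree modulo $u^{m+1}$.

For $m=1$, comparison with the cone of vertex $(0:1)$ attaches to each such variety a class $e\in H^0(N_{S/\Pi}(-1))$. For $m\ge2$ there are no nonzero sections. Hence $e$ determines the formal completion along $S$, and therefore the variety.

The substitution $(x,u)\mapsto(x+ua,cu)$, with $a\in\CC^N$ and $c\in\CC^*$, replaces $e$ by $ce+\partial_a$. Here $\partial_a$ is differentiation of the equations of $S$ in the direction $a$, so the $\partial_a$ are the classes of the cones over $S$. As $S$ is not itself a cone, they form a subspace of dimension $N$. This subspace has codimension $\alpha(S)=1$, so $G$ acts transitively on its complement.
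\end{proof}

\section{Calabi--Yau double covers of Fano threefolds and their deformations}

By Kodaira vanishing, $(Y,H)$ satisfies \eqref{acm}. Since $\pi_*\OO_X=\OO_Y\oplus\OO_Y(-iH)$, so does $(X,A)$. Let $F$ be an equation of the branch divisor. Then
\[
R(X,A)=R(Y,H)[y]/(y^2-F),\qquad\deg y=i.
\]
Thus the cone over $X$ is cut out in $(\text{cone over }Y)\times\mathbb A^1$ by one polynomial of degree $2i$. Consequently
\begin{equation}\label{split}
\cN_X=\pi^*\cN_Y\oplus\OO_X(2iA).
\end{equation}

We also need three facts about $Y$:
\begin{equation}\label{hodge}
H^2(\cE_Y)=0,\qquad H^2(\cE_Y\otimes K_Y)=0,\qquad\alpha(Y)=h^{1,2}(Y),
\end{equation}
where $\alpha$ refers to the anticanonical embedding, when there is one. The first group equals $H^2(T_Y)=H^1(\Omega^1_Y\otimes K_Y)^\vee$, which vanishes by Nakano's theorem. The second is dual to $H^1(\cE_Y^\vee)=H^1(\Omega_Y^1)/\CC\,c_1(H)=0$. The third fact follows from Lemma~\ref{atiyah}(3) and $T_Y\otimes K_Y=\Omega_Y^2$.

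\begin{proof}[Proof of Proposition~\ref{comp}]
In the stated range, $lH$ is very ample and $(l-i)H$ is base point free \cite{IP}. Hence $H^0(lA)=H^0(lH)\oplus y\,H^0((l-i)H)$ embeds $X$. By Lemma~\ref{atiyah}(1), \eqref{split} and \eqref{hodge},
\[
H^1(N_X)\cong H^2(\cE_X)\cong H^2(\cE_Y)\oplus H^2(\cE_Y\otimes K_Y)=0.
\]
So the Hilbert scheme is smooth at $X$, and $(X,A)$ is unobstructed. By \eqref{proj}, the map $H^0(N_X)\to H^1(\cE_X)$ is onto, and $h^0(lA)$ is constant under deformation. Thus the small deformations of $X$ in $\PP^{N_l}$ are exactly the small deformations of $(X,A)$, embedded by $|lA_t|$. Finally, the pairs $(Y,F)$ of a given type form a connected family. The resulting $(X,A)$ are all unobstructed, so they lie on one irreducible component.
\end{proof}

We may therefore choose $Y$ freely within its type. The choice in genus $g\ge7$ uses the following estimate.

\begin{lemma}\label{K3}
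A general primitively polarized K3 surface $(S,L)$ of genus $g$, where $4\le g\le21$, satisfies $h^1(T_S(-L))\le21-g$.
\end{lemma}

\begin{proof}
The moduli space is irreducible, so one example suffices. Let $S$ be an elliptic K3 surface with section $\sigma$, fibre class $f$, and $24$ irreducible singular fibres, each with one node. Let $\Gamma$ be the set of nodes; it is disjoint from $\sigma$. The class $L=\sigma+gf$ is primitive and ample, with $L^2=2g-2$. The relative cotangent sequence is
\[
0\to\OO_S(-2f)\to\Omega_S^1\to I_\Gamma(2f)\to0.
\]
For $m\ge2$ the class $\sigma+mf$ is nef and big, so it has $h^1=0$ and $h^0=m+1$. Hence each of its members consists of $\sigma$ and $m$ fibres. As $g+2<24$, no member of $|\sigma+(g+2)f|$ contains $\Gamma$. By Serre duality,
\[
h^1(T_S(-L))=h^1(\Omega^1_S(L))\le h^1\big(I_\Gamma(\sigma+(g+2)f)\big)=24-(g+3).\qedhere
\]
\end{proof}

\begin{proposition}\label{vanish}
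\leavevmode
\begin{enumerate}
\item For $Y=V_5\subset\PP^6$, we have $H^0(N_Y(-m))=H^1(N_Y(-m))=0$ for $m\ge2$.
\item Each of the types 1.6--1.10 contains a projectively normal $Y\subset\PP^{g+1}$ with $H^0(N_Y(-m))=0$ for $m\ge2$ and $H^1(N_Y(-m))=0$ for $m\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The variety $V_5$ is a linear section of $\operatorname{Gr}(2,5)$, and its Pfaffian resolution shows that it has property $N_2$. Since $K_Y=\OO_Y(-2)$, \eqref{hodge} gives $H^1(N_Y(-2))=0$. Apply Lemma~\ref{syz}.

(2) By Beauville's theorem \cite{Be}, the smooth hyperplane sections of the threefolds of a given type dominate the moduli space of primitively polarized K3 surfaces of genus $g$. So we may choose $Y$ with a hyperplane section $S$ that has Picard rank one and satisfies Lemma~\ref{K3}. A smooth hyperplane section of such an $S$ has Clifford index $\lfloor(g-1)/2\rfloor\ge3$ \cite{GL}. A canonical curve of Clifford index at least $3$ has property $N_2$ \cite{Sc,Vo}. Since $H^1(\OO_Y(m))=H^1(\OO_S(m))=0$ for all $m$, the threefold $Y$ has the same graded Betti numbers as this curve. So Lemma~\ref{syz} applies, and it remains to show that $h^1(N_Y(-2))\le g+1$.

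We have $H^0(N_Y(-2))=0$ by that lemma, and $H^1(N_Y(-1))=0$ by \eqref{hodge}. Restriction to $S\subset\PP^g$ therefore gives
\[
0\to H^0(N_Y(-1))\to H^0(N_S(-1))\to H^1(N_Y(-2))\to0.
\]
The Euler and normal sequences of $S$ give $\alpha(S)\le h^1(T_S(-1))\le21-g$. Hence
\[
h^1(N_Y(-2))=\alpha(S)-\alpha(Y)-1\le20-g-h^{1,2}(Y).
\]
For $g=7,8,9,10,12$ we have $h^{1,2}(Y)=7,5,3,2,0$ \cite[\S12.2]{IP}. The right-hand side is then $6,7,8,8,8$, which is at most $g+1$ in each case.
\end{proof}

\section{Applications to Calabi--Yau threefolds and their canonical surface sections}

\subsection{Extendability of the general member of $\cH_j^Y$ when $j$ is the index}

Let $Y\subset\PP^M$ be anticanonically embedded, so that $N_j=M+1$. A smooth $k$-extension $W$ of $Y$ has Picard rank one and $K_W=\OO_W(-k-1)$. Such manifolds were classified by Mukai \cite{Mu}. The only types that occur are those in Table~\ref{t1}, which gives the largest $k$ and a variety $W$ attaining it. Each listed $W$ has $h^{1,2}(W)=0$: it is homogeneous, or the Lefschetz theorem applies (to the branch divisor, in type 1.5).

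\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l}
Type of $Y$&$l=j$&$k$&$W$\\\hline
1.2--1.4&1&any&complete intersection\\
1.5&1&3&double cover of $\operatorname{Gr}(2,5)$ branched along a quadric section\\
1.6&1&7&spinor tenfold\\
1.7&1&5&$\operatorname{Gr}(2,6)$\\
1.8&1&3&Lagrangian Grassmannian $\operatorname{LG}(3,6)$\\
1.9&1&2&adjoint fivefold of $G_2$\\
1.14&2&2&second Veronese image of $\PP^5$
\end{tabular}
\smallskip
\caption{The general member of $\cH_j^Y$ is smoothly $k$-extendable.}\label{t1}
\end{table}

\begin{proof}[Proof of Theorem~\ref{main}(1)(a)]
\textbf{Smooth extensions.}
In types 1.2--1.4, $X$ and its small deformations are smooth complete intersections, so they are smoothly $k$-extendable for every $k$. In the other cases, take $W\subset\PP^{M+k}$ from Table~\ref{t1}, and let $Y$ be a general linear section of it.

Choose a linear space $\Lambda=\PP^{M+1}$ containing $\PP^M$, with coordinates $(x:y)$ such that $\PP^M=\{y=0\}$. For a general quadratic form $F$, put
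\[
X^{(s)}=\{(x:y)\ :\ (x:sy)\in W\cap\Lambda,\ \ y^2=F(x)\}.
\]
This is a smooth family near $s=0$, and $X^{(0)}$ is the double cover $X$. For small $s\ne0$, the fibre is projectively equivalent to a quadric section $X'$ of $W\cap\Lambda$. So $X'\in\cH_j^Y$, and $X'$ is the zero locus on $W$ of a section of $E=\OO(2)\oplus\OO(1)^{k-1}$.

We check the hypotheses of Lemma~\ref{sections}(2). Since $Y$ is projectively normal, so is $X$, and so is $X'$ for small $s$. For $1\le p\le k$, the sequence \eqref{proj}, the vanishing \eqref{acm} for $W$, and Serre duality give
\[
H^p(N_W(-m))\cong H^{p+1}(T_W(-m))\cong H^{k+2-p}\big(\Omega^1_W(m-k-1)\big)^\vee.
\]
For $m\le k$ this vanishes by Nakano's theorem. That covers $H^1(N_W)$, and all summands of $N_W\otimes\wedge^pE^\vee$ with $p<k$. For $p=k$ we have $m=k+1$, and the group vanishes because $h^{1,2}(W)=0$.

Hence $X_t$ is projectively equivalent to $W'\cap\Lambda'\cap\{Q=0\}$, where the deformation $W'$ of $W$, the linear space $\Lambda'$ and the quadric $Q$ are general. In particular, $W'\cap\{Q=0\}$ is smooth. Therefore
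\[
\{(w:z)\ :\ w\in W',\ z^2=Q(w)\}\subset\PP^{M+k+1}
\]
is a smooth $k$-extension of $X_t$.

\smallskip
\textbf{Singular extensions.}
In types 1.10 and 1.15--1.17 we have $\alpha(Y)=h^{1,2}(Y)=0$, so $Y$ is not extendable and there is nothing to prove. In all other types, $X_t$ is a transversal quadric section $V\cap\{Q=0\}$ of a fourfold $V\subset\PP^{M+1}$. For the types in Table~\ref{t1} we have just seen this. In types 1.12 and 1.13, $X$ is the weighted complete intersection of Table~\ref{t2}. By \eqref{wt}, the map $H^0(\cN_X)\to H^1(\cE_X)$ is onto, so $X_t$ is obtained by perturbing the equations. An equation of degree $4$ becomes a quadric in the embedding by $\OO(2)$.

Any such $X_t$ is $k$-extendable for every $k$. Indeed, let $Z\subset\PP^{M+1+k}$ be cut out on the cone over $V$ by $Q=z_1^2+\dots+z_k^2$. It is smooth along $X_t=Z\cap\{z=0\}$, and it is irreducible because every component meets $\{z=0\}$. On the affine cones, its tangent space at a point of $X_t$ is the sum of the tangent space of $X_t$ and all the $z$-directions. A vertex of $Z$ would lie in all these spaces. As $X_t$ is not a cone, it would have the form $(0:c)$. Then $\sum c_\nu z_\nu$ would vanish on $Z$, and hence on these tangent spaces. This forces $c=0$, so $Z$ is not a cone.
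\end{proof}

\subsection{Non-extendability for $l>j$ and the canonical surface sections}

We choose $Y$ in each type as follows. The degrees $d$ are listed in Table~\ref{t2}.

\smallskip
\textbf{Types 1.1--1.4, 1.11--1.14, 1.16 and 1.17.}
Here $R(Y,H)$ is a weighted complete intersection, and hence so is $R(X,A)$. Thus $\cN_X=\bigoplus_d\OO_X(dA)$, where $d$ runs over the degrees of the equations.

\smallskip
\textbf{Types 1.5--1.10 and 1.15.}
In types 1.6--1.10 and 1.15, let $B=Y$ be as in Proposition~\ref{vanish}. In type 1.5, let $Y$ be a double cover of $B=V_5$ branched along a smooth quadric section. The argument for \eqref{split}, applied twice in type 1.5, gives
\[
\cN_X=\rho^*N_B\oplus\textstyle\bigoplus_d\OO_X(dA),
\]
where $\rho:X\to B$ is the covering map. The sheaf $\rho_*\OO_X$ is a direct sum of line bundles $\OO_B(-e)$ with $e\ge0$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
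Type of $Y$&Ambient space or $B$&Degrees $d$&$j$&$\alpha(X_t)$ for $l=j+1,\dots,l_Y-1$&$l_Y$\\\hline
1.1&$\PP(1^5,3)$&2, 6&3&14, 5, 1&7\\
1.2&$\PP^5$&2, 4&1&21, 6, 1&5\\
1.3&$\PP^6$&2, 2, 3&1&9, 1&4\\
1.4&$\PP^7$&2, 2, 2, 2&1&4&3\\
1.5&$B=V_5$&2, 2&1&2&3\\
1.6--1.10&$B=Y$&2&1&$\le1$&3\\
1.11&$\PP(1^3,2^2,3)$&4, 6&3&9, 3, 1&7\\
1.12&$\PP(1^4,2^2)$&4, 4&2&8, 2&5\\
1.13&$\PP(1^5,2)$&3, 4&2&6, 1&5\\
1.14&$\PP(1^6,2)$&2, 2, 4&2&6, 1&5\\
1.15&$B=V_5$&4&2&7, 1&5\\
1.16&$\PP(1^5,3)$&2, 6&3&14, 5, 1&7\\
1.17&$\PP(1^4,4)$&8&4&20, 10, 4, 1&9
\end{tabular}
\smallskip
\caption{In every type $l_Y=1+\max d$, and $\alpha(X_t)=0$ for $l\ge l_Y$.}\label{t2}
\end{table}

\begin{proof}[Proof of Theorem~\ref{main}(1)(b)]
In every type, $R(X,A)$ is generated in degrees at most $j$. So for $m>j$, Lemma~\ref{atiyah} and Proposition~\ref{vanish} give
\begin{equation}\label{formula}
h^0(\cE_X(-mA))=0,\qquad
h^1(\cE_X(-mA))=\sum_dh^0\big((d-m)A\big),\qquad
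h^2(\cE_X(-mA))=0.
\end{equation}
The only exception is that we do not assert the last equality for $m=2$ in types 1.6--1.10.

The two vanishings pass to $X_t$ by semicontinuity. Only finitely many $m$ need checking, by Serre duality and relative Serre vanishing. When $h^0=h^2=0$, cohomology and base change shows that $h^1$ is locally constant. So \eqref{formula} holds for $X_t$, except that in the exceptional case we obtain only an upper bound for $h^1$.

By Lemma~\ref{atiyah}(3), for $l>j$ we get
\[
\alpha(X_t)=\sum_dh^0\big((d-l)A\big),
\]
with $\le$ in the exceptional case. This is the fifth column of Table~\ref{t2}, and it vanishes for $l\ge l_Y$. The same lemma gives $H^0(N_{X_t}(-2))=0$ when $2l>\max d$. This inequality holds for all $l>j$, except for $l=2$ in type 1.2. Theorem~\ref{ZL} now gives the assertions on non-extendability. Lemma~\ref{atiyah}(1) gives $H^1(N_{X_t}(-mA_t))=0$ for $m\ge l_Y$.

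Finally, let $l\ge l_Y$, and suppose that the cone over $X_t$ were a limit of smooth varieties in $\PP^{N_l+1}$. Their sections by $\PP^{N_l}$ would be extendable small deformations of $X_t$. By semicontinuity they would have $\alpha\le0$, contradicting Theorem~\ref{ZL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
Let $l\ge l_Y$. By Proposition~\ref{comp} and part (1)(b),
\[
h^0(N_{X_t}(-1))=N_l+1,\qquad H^0(N_{X_t}(-2))=0,\qquad H^1(N_{X_t}(-k))=0\quad(k\ge0).
\]
Let $S_t\subset\PP^{N_l-1}$ be a smooth hyperplane section. By adjunction, $K_{S_t}=\OO_{S_t}(1)$. The sequences
\[
0\to N_{X_t}(-k-1)\to N_{X_t}(-k)\to N_{S_t}(-k)\to0\qquad(k=1,2)
\]
give $\alpha(S_t)=1$ and $H^0(N_{S_t}(-2))=0$. So $S_t$ extends to $X_t$, but is not $2$-extendable by Theorem~\ref{ZL}. By Lemma~\ref{sections}(1) with $E=\OO(1)$, the surface $S_t$ lies on a unique Hilbert component $\cS_l^Y$, and $\cH_l^Y$ dominates it. This proves (2).

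By Lemma~\ref{unique}, the extensions of $S_t$ in $\PP^{N_l}$ form the orbit $G\cdot X_t$. This orbit is irreducible and lies in $\cH_l^Y$. If a component of Calabi--Yau threefolds dominates $\cS_l^Y$, its general member extends some such $S_t$, and so belongs to $\cH_l^Y$. The component is therefore $\cH_l^Y$. This proves (3).
\end{proof}

\begin{remark}\label{corr}
The two corrections to \cite[Table 2]{BM} affect extendability itself, as well as the value of $\alpha$. For type 1.15 and $l=3$, the threefold $X_t$ is $7$-extendable. For type 1.16 and $l=6$, it is extendable.

To see this, note that $H^0(\cN_Y(-iH))=0$ in both types. By \eqref{wt} and \eqref{split}, every small deformation of $(X,A)$ then arises by moving $Y$ and the equation $y^2=F$. So $X_t$ is again a double cover, and we may take $X_t=X$. Let $g_1,\dots,g_\alpha$ be a basis of
\[
H^0((2i-l)A)\cong H^1(\cE_X(-lA));
\]
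here $\alpha=7$ and $\alpha=1$ respectively. Adjoin variables $z_1,\dots,z_\alpha$ of degree $l$, and replace $y^2=F$ by
\[
y^2=F+\textstyle\sum_\nu g_\nu z_\nu.
\]
The forms of degree $l$ map the resulting variety to $\PP^{N_l+\alpha}$, isomorphically onto the image near $X=\{z=0\}$. If the image were a cone, its section by the span of $X$ and a vertex would be a cone over $X$. But the first-order class of that section in $H^1(\cE_X(-lA))$ is a nontrivial combination of the $g_\nu$, whereas a cone has class zero. So the image is an $\alpha$-extension.
\end{remark}

\end{document}
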